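\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\tSp}{\widetilde{\mathrm{Sp}}}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}\newcommand{\fu}{\mathfrak u}\newcommand{\fq}{\mathfrak q}
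\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\bI}{\mathbf I}\newcommand{\bP}{\mathbf P}\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}\newcommand{\bc}{\mathbf c}\newcommand{\bd}{\mathbf d}
\newcommand{\sR}{\mathsf R}\newcommand{\sN}{\mathsf N}\newcommand{\sB}{\mathsf B}\newcommand{\sM}{\mathsf M}
\newcommand{\tI}{\widetilde I}\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Fl}{Fl}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\val}{val}\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\gr}{gr}

\title{Two-step affine Springer fibers and doubled root arrangements}
\author{Claude}
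\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\gamma=zt^d$ with $z$ regular semisimple, Kivinen identified the torus equivariant Borel--Moore homology of the affine Springer fiber $\Sp_\gamma$ with an intersection of ideals indexed by the roots. We prove the same formula for every split element whose root valuations take at most two values, for every connected reductive group over $\C$, with no purity assumption. The value $\infty$ is allowed, so the regularity of $z$ can also be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $\C$, with maximal torus and Borel subgroup $T\subset B$, roots $\Phi\supset\Phi^+$, Weyl group $W$ and cocharacter lattice $\Lambda$. Put $\cO=\C[[t]]$ and $\cK=\C((t))$. This paper concerns the equivariant Borel--Moore homology of the affine Springer fiber $\Sp_\gamma\subset\Gr_G$ of an element $\gamma\in\ft(\cO)$. It is a module over $R=\C[\Lambda]\otimes\C[\ft]$. The \emph{root valuations} of $\gamma$ are
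$$d_\alpha=\val\alpha(\gamma)\in\Z_{\ge0}\cup\{\infty\},\qquad \bd=(d_\alpha)_{\alpha\in\Phi^+}.$$
Write $y_\alpha\in\C[\ft]$ for the linear form given by $\alpha$, and $J_\alpha=\langle y_\alpha,1-x^{\alpha^\vee}\rangle\subset R$. When all $d_\alpha$ are finite, set
$$N(\bd)=\prod_{\alpha\in\Phi^+}y_\alpha^{-d_\alpha}\cdot\bigcap_{\alpha\in\Phi^+}J_\alpha^{d_\alpha}\ \subset\ \C(\ft)[\Lambda].$$
These modules increase with $\bd$. In general, let $N(\bd)$ be the union of the $N(\bd')$ over all finite $\bd'\le\bd$.

The main theorem of Kivinen \cite[Theorem 1.1]{Kiv} says that if $\bd$ is constant and finite, then $H^T_*(\Sp_\gamma)\cong N(\bd)$, and this module is free over $\C[\ft]$. We treat the following larger class.

\begin{definition}\label{def:two}
An element $\gamma\in\ft(\cO)$ is \emph{two-step} if there are an integer $a\ge1$ and a Levi subgroup $L\supset T$ with the following properties. For $\alpha\notin\Phi_L$ we have $d_\alpha=a$. On each irreducible component $\Phi_i$ of $\Phi_L$ we have $d_\alpha=a+c_i$ for a constant $1\le c_i\le\infty$.
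\end{definition}

For example, $\gamma$ is two-step if its root valuations are positive and take at most two values. Positivity costs nothing, since $\Sp_\gamma$ is also the affine Springer fiber of $\gamma$ for the centralizer of $\gamma(0)$. The following is our main result. Its proof is completed in Section \ref{sec:end}.

\begin{theorem}\label{thm:main}
Let $G$ be any connected reductive group and let $\gamma$ be two-step. Localization to the $T$-fixed points is an isomorphism of graded $R$-modules $H_*^T(\Sp_\gamma)\cong N(\bd)$. In particular, if $\gamma$ is regular, then
$$\prod_{\alpha\in\Phi^+}y_\alpha^{d_\alpha}\cdot H_*^T(\Sp_\gamma)=\bigcap_{\alpha\in\Phi^+}J_\alpha^{d_\alpha}.$$
Moreover, $\Tor_i^{\C[\ft]}(N(\bd),\C)=0$ when $i$ exceeds the semisimple rank of $L$.
\end{theorem}

The case $L=T$ is Kivinen's theorem, freeness included, and we use it in the proof. Taking all $c_i=\infty$ removes the regularity hypothesis from his formula. The fibers in question are then infinite-dimensional.

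\begin{corollary}\label{cor:nonreg}
Let $z\in\ft$ be arbitrary and $d\ge1$. Then $H_*^T(\Sp_{zt^d})\to H^T_*(\Gr_G)$ is injective. Its image consists of the classes whose localizations have poles of order at most $d$ along $y_\alpha=0$ for all $\alpha$ with $\alpha(z)\ne0$.
\end{corollary}

The non-equivariant homology is determined as well. Give $y_\alpha$ degree $1$ and $x^\lambda$ degree $0$, and let $\gr_\bullet$ refer to the weight filtration.

\begin{corollary}\label{cor:ordinary}
For two-step $\gamma$ we have $\gr_{-2j}H_{2j+i}(\Sp_\gamma)\cong\Tor_i^{\C[\ft]}(N(\bd),\C)_{-j}$ for all $i,j$, and no odd weights occur.
\end{corollary}

\subsection{Relation to purity}

Goresky, Kottwitz and MacPherson \cite{GKM1} described the equivariant homology of $\Sp_\gamma$ for regular split $\gamma$, assuming that $H_*(\Sp_\gamma)$ is pure. They proved purity for constant $\bd$ in \cite{GKM2}, and \cite{Kiv} rests on this. Lucarelli \cite{Luc} and Chen \cite{Ch1} proved it for $GL_3$ and $GL_4$. The closest earlier result is due to Turner \cite{Tur}. He obtained the displayed formula of Theorem \ref{thm:main} for $\gamma=\mathrm{diag}(z_it^{d_i})$ in $\mathfrak{gl}_n$, assuming equivariant formality, and hence unconditionally for $n\le4$. Affine Springer fibers of non-regular elements appear in the higher rank lattice counts of Oblomkov \cite{Ob}.

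The known derivations of the formula reduce it to rank one by means of freeness over $\C[\ft]$. We neither assume nor prove freeness when $L\neq T$. We also make no claim about elements with three or more steps.

\subsection{Method}

Injectivity and surjectivity are proved separately. For injectivity, we stratify $\Sp_\gamma$ by the nearest point projection to a convex subset of the building of $[L,L]$. The strata fiber over the semistable loci of certain Hessenberg varieties, and these loci are smooth even though the varieties need not be. This combines the paving method of \cite{GKM2} with the instability theory of Kempf and Kirwan \cite{Kem,Kir}. Compare the Arthur--Kottwitz reduction in \cite{Ch2}.

For surjectivity, we construct classes by a convolution of the kind used in \cite{BFN,GKO}. We then show that they generate $N(\bd)$, using the Procesi sheaves of Boixeda Alvarez and Losev \cite{BAL}, which extend Haiman's bundle \cite{Hai} to all types. The last obstruction is removed by an inequality between Weyl group characters, which we check type by type.

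\subsection{Organization}

Section \ref{sec:asf} collects background on affine Springer fibers. Section \ref{sec:pure} shows that $H_*^T(\Sp_\gamma)$ is torsion-free. Section \ref{sec:alg} contains the commutative algebra. In Section \ref{sec:conv} we define the convolution and prove the results stated above.

\section{Affine Springer fibers}\label{sec:asf}

Let $\bI\subset G(\cO)$ be the Iwahori subgroup attached to $B$. For $\bP=G(\cO)$ or $\bP=\bI$, put
$$\Sp^\bP_\gamma=\{g\bP:\Ad(g^{-1})\gamma\in\Lie\bP\}.$$
We write $\Sp_\gamma\subset\Gr_G$ and $\tSp_\gamma\subset\Fl_G$ for the two cases. Adding a central element of $\fg(\cO)$ to $\gamma$ changes nothing. A superscript $M$ refers to the same construction for a Levi subgroup $M\supset T$.

Homology means Borel--Moore homology with complex coefficients. For an ind-variety it is the colimit over closed subvarieties. We call homology, equivariant or not, \emph{pure} if its degree $k$ part has weight $-k$.

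Localization gives embeddings $H^T_*(\Gr_G)\subset\C(\ft)[\Lambda]$ and $H^T_*(\Fl_G)\subset\C(\ft)[\Lambda]\rtimes W$. Under them, convolution becomes the product of the second algebra and its natural action on the first \cite{KK}. Let $I^\bP(\gamma)$ be the image of $H_*^T(\Sp_\gamma^\bP)$, written $I(\gamma)$ and $\tI(\gamma)$ in the two cases. It is an $R$-submodule, and it is the quotient of $H_*^T(\Sp^\bP_\gamma)$ by its $\C[\ft]$-torsion. We use three known facts.

\begin{itemize}
\item[(A)] Let $\fq\subset\C[\ft]$ be a prime ideal, and let $M$ have roots $\{\alpha:y_\alpha\in\fq\}$. By the localization theorem, $H^T_*(\Sp_\gamma)_\fq=H_*^T(\Sp^M_\gamma)_\fq$ and $\tI(\gamma)_\fq=\bigoplus_w\tI^M(\gamma)_\fq\,w$. Here $w$ runs over the elements of $W$ with $wBw^{-1}\cap M=B\cap M$.
\item[(B)] If $\bd$ is constant, possibly infinite, on each irreducible component of $\Phi$, then $\Sp_\gamma^\bP$ is paved by affine spaces \cite{GKM2}. Hence $H_*^T(\Sp^\bP_\gamma)$ is free over $\C[\ft]$.
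\item[(C)] If $\Phi=\{\pm\alpha\}$, then $I(\gamma)=N(d_\alpha)=\sum_{k\le d_\alpha}Ru_\alpha^k$, where $u_\alpha=(1-x^{\alpha^\vee})/y_\alpha$. See \cite[Section 3]{Kiv}, and take the union for $d_\alpha=\infty$.
\end{itemize}

\begin{lemma}\label{lem:upper}
For every $\gamma\in\ft(\cO)$ we have $I(\gamma)\subset N(\bd)$.
\end{lemma}
\begin{proof}
Let $f\in I(\gamma)$ and apply (A) and (C) at the primes of height one. The poles of $f$ lie on root hyperplanes, and for each $\alpha$ there is a finite $d'_\alpha\le d_\alpha$ with $y_\alpha^{d'_\alpha}f\in(J_\alpha^{d'_\alpha})_{(y_\alpha)}$. Elements of $\C[\ft]$ prime to $y_\alpha$ are nonzerodivisors on $R/J_\alpha^{d'_\alpha}$, so $f\in N(\bd')$.
\end{proof}

\section{Equivariant Borel--Moore homology is torsion-free}\label{sec:pure}

Let $\gamma$ be two-step. After removing its central part, write $\gamma=t^a\gamma'$. Then $z=\gamma'(0)$ has centralizer $L$. Put $L'=[L,L]$ and $T'=T\cap L'$. The goal of this section is the following statement.

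\begin{proposition}\label{prop:pure}
For every torus $S$ with $T'\subset S\subset T$, the homology $H^S_*(\Sp_\gamma)$ is pure.
\end{proposition}

\subsection{Semistable Hessenberg varieties}\label{sec:hess}

Fix an invariant form $(\,,)$ on $\fg$ which is rational and positive definite on $\Lambda$. Fix a maximal compact subgroup containing that of $T$, and let $\xi\mapsto\xi^*$ be the corresponding adjoint.

Let $p,\nu_0\in\Lambda_\Q$. For $s\in\Q$, let $\fg_s\subset\fg$ be the $e^{2\pi is}$-eigenspace of $\exp(2\pi ip)$. Let $\bar G\supset K$ be the connected reductive subgroups with Lie algebras $\fg_0$ and $\fk=\fg_0\cap[\fl,\fl]$. Then $T'$ is a maximal torus of $K$.

A rational cocharacter $\eta$ defines a filtration $\fg^{\eta\ge j}$ by eigenvalues. Let $\cF=\bar G/Q$, where $\Lie Q=\fg_0^{\nu_0\ge0}$. A point $\nu=gQ$ defines the filtration $\fg^{\nu\ge j}=\Ad(g)\fg^{\nu_0\ge j}$. For a cocharacter $\eta$ of $\bar G$, the number $(\nu,\eta)$ is defined by moving both into a maximal torus common to their parabolic subgroups. Call $(n,\nu)\in\fk\times\cF$ \emph{semistable} if
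\begin{equation}\label{eq:ss}
(\nu,\eta)\le0\quad\text{for every cocharacter $\eta$ of $K$ with }n\in\fg^{\eta\ge0}.
\end{equation}
Let $V$ be the irreducible $\bar G$-module whose extremal weight is $m\nu_0$, for a sufficiently divisible $m$. Let $e\in V$ span the line defined by $\nu$. The least $\eta$-weight in $e$ is $m(\nu,\eta)$. By the Hilbert--Mumford criterion, \eqref{eq:ss} is therefore semistability in the usual sense: the closure of $K\cdot(n,e)$ does not meet $\fk\times\{0\}$.

\begin{lemma}\label{lem:transv}
If $n$ is nilpotent and $(n,\nu)$ is semistable, then $[z+n,\fg_s]+\fg_s^{\nu\ge0}=\fg_s$ for all $s$.
\end{lemma}
\begin{proof}
Otherwise some nonzero $\xi\in\fg_{-s}^{\nu>0}$ commutes with $z+n$. By the Jordan decomposition, $\xi\in\fl$ and $[\xi,n]=0$. The pairs $(n,\nu)$ admitting such a $\xi$ form a closed $K$-stable set. So we may assume that $(n,e)$ has minimal norm in its orbit closure, with $e\neq0$.

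Write $\nu=gQ$ with $g$ in the compact form of $\bar G$. The element $\eta=[\xi,\xi^*]$ is Hermitian and lies in $\fk$. Minimality gives
$$0=\langle[\eta,n],n\rangle+\langle\eta e,e\rangle=\|[\xi^*,n]\|^2+m\|e\|^2\,\langle[\Ad(g)\nu_0,\xi],\xi\rangle .$$
The last term is positive because $\xi\in\fg^{\nu>0}$. This is a contradiction.
\end{proof}

Let $B_K\supset T'$ be a Borel subgroup of $K$, and let $\fu$ be a $B_K$-stable subspace of its nilradical. Define
$$\cH=\{(n,\nu)\in\fu\times\cF\ \text{semistable}:\ z+n\in\fg^{\nu\ge-a}\}.$$

\begin{lemma}\label{lem:hess}
The variety $\cH$ is smooth, and $H^k_{T'}(\cH)$ has weight $k$ for all $k$.
\end{lemma}
\begin{proof}
It is the zero locus of a section of the bundle with fibers $\fg_0/\fg_0^{\nu\ge-a}$. The section is transversal by Lemma \ref{lem:transv} with $s=0$.

Let $\widetilde\cH$ be a projective $B_K$-equivariant resolution of the closure of $\cH$ in $\fu\times\cF$, which is an isomorphism over $\cH$. A cocharacter of $T'$ contracts $\fu$ to $0$. Thus $\widetilde\cH$ is smooth and has the cohomology of its projective fiber over $0$, so its cohomology is pure. Put $Y=K\times^{B_K}\widetilde\cH$. Then $H_K^*(Y)=H^*_{T'}(\widetilde\cH)$ is pure. The map $f:Y\to\fk\times\cF$ is projective, and the preimage of the semistable locus is $K\times^{B_K}\cH$. It suffices to see that $H_K^*(Y)\to H^*_K(K\times^{B_K}\cH)$ is onto.

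This is Kirwan's argument \cite{Kir}. The unstable locus of $\fk\times\cF$ has a finite stratification by subvarieties $K\times^{P_\eta}A_\eta$. Here $A_\eta$ is the attracting set of an open part of the fixed locus of a cocharacter $\eta$. Since $f$ is proper, $f^{-1}(A_\eta)$ is the attracting set of an open part of $Y^\eta$. It is filtered by smooth $P_\eta$-stable Bia\l ynicki-Birula pieces $A$. Along the fixed locus in $A$, the normal bundle of $K\times^{P_\eta}A\subset Y$ has only negative $\eta$-weights. By the Atiyah--Bott lemma its equivariant Euler class is a nonzerodivisor. Removing these pieces one at a time, every restriction map is therefore onto.
\end{proof}

\subsection{The nearest point stratification}

\begin{proof}[Proof of Proposition \ref{prop:pure}]
Let $\mathfrak B$ be the extended Bruhat--Tits building of $G(\cK)$, with standard apartment $\Lambda_\R$ and its CAT(0) metric. Identify $\Gr_G(\C)$ with the orbit of $0$. For $q\in\mathfrak B$, let $G_q$ be the parahoric subgroup, and let $G_{q,s}$ and $\fg_{q,s}$ be the Moy--Prasad filtrations. For $p\in\Lambda_\Q$, setting $t=1$ identifies $\fg_{p,s}/\fg_{p,s+}$ with the space $\fg_s$ above.

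Let $\mathbf U$ be the pro-unipotent radical of $\bI\cap L'(\cK)$, and put $\fa=X_*(T')_\R$. The building of $L'$ is the convex subset $\mathbf U\cdot\fa$ of $\mathfrak B$. The set
$$C=\{q\in\mathbf U\cdot\fa:\gamma'\in\fg_{q,0}\}$$
is closed and convex and contains $\fa$. Each $v\in\Gr_G(\C)$ has a unique nearest point $\pi(v)\in C$.

\emph{Step 1: the strata.} The set $C$ is a union of translates $hP$, where $h\in\mathbf U$ and $P$ is the intersection of $\fa$ with a closed facet. For $p\in P$, the distance from $v$ to $hp$ is $|\mu-p|$ for some $\mu\in\Lambda$, because $v$ and $hP$ lie in a common apartment. So $\pi(v)=hp$, where $p$ is the orthogonal projection of a point of $\Lambda$ to the affine span of such a polytope. It follows that $p$ lies in a fixed lattice $\Lambda'\subset\fa\cap\Lambda_\Q$, which we take stable under the affine Weyl group of $L'$. In particular the distances $\mathrm{dist}(v,C)$ form a discrete set.

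The set $C'=C\cap\mathbf U\cdot\Lambda'$ is a closed sub-ind-variety of a finite union of partial affine flag varieties of $L'$. For $\delta\ge0$, the ind-variety
$$\{(q,v)\in C'\times\Sp_\gamma:\mathrm{dist}(q,v)\le\delta\}$$
is proper over $\Sp_\gamma$. Its image $\{\mathrm{dist}(v,C)\le\delta\}$ is thus closed. Over $\{\mathrm{dist}(v,C)=\delta\}$ the map is bijective, hence a homeomorphism.

Decompose further by the $\mathbf U$-orbit of $q$ and the relative position of $(q,v)$. We obtain locally closed pieces of finite type
$$E_{p,\lambda}=\{hv'\in\Sp_\gamma:\ h\in\mathbf U,\ v'\in G_p\lambda,\ \pi(hv')=hp\},\qquad p\in\Lambda',\ \lambda\in\Lambda .$$
The set $\{\mathrm{dist}(v,C)=\delta\}$ is exhausted by closed finite unions of these. Purity is preserved by long exact sequences and by colimits. So it suffices to prove that each $H^S_*(E_{p,\lambda})$ is pure.

\emph{Step 2: the variable $h$.} Fix $p,\lambda$, and use the notation of Section \ref{sec:hess} with $\nu_0=\lambda-p$. Replace $\mathbf U$ by its quotient by a deep congruence subgroup. Let $\widetilde E$ be the variety of pairs $(h,v')$ in the definition of $E_{p,\lambda}$. Up to a finite bijection, it is a torsor over $E_{p,\lambda}$ for a unipotent group.

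Let $\mathbf U_i$ be the factor of $\mathbf U$ belonging to $\Phi_i$. Let $\mathfrak v$ be the product of the affine root spaces in $\sum_it^{c_i}\Lie\mathbf U_i$, where $t^\infty=0$. The valuation of $\alpha(\gamma')$ is exactly $c_i$ on $\Phi_i$. By successive approximation, taking root components therefore maps the $\mathbf U$-orbit of $\gamma'$ isomorphically onto $\mathfrak v$. The Cartan component of any point of this orbit lies in $z+t\,\ft(\cO)$.

So the condition $hp\in C$, that is $\Ad(h^{-1})\gamma'\in\fg_{p,0}$, is linear on $\mathfrak v$. When it holds, the image of $\Ad(h^{-1})\gamma'$ in $\fg_0$ is $z+n$. Here $n$ lies in the image $\fu$ of $\mathfrak v\cap\fg_{p,0}$. The Iwahori subgroup of $L'$ determines a Borel subgroup $B_K$, and $\fu$ is a $B_K$-stable subspace of its nilradical. The map $h\mapsto n$ is a torsor for a unipotent group followed by a linear surjection.

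\emph{Step 3: the variable $v'$.} Let $\nu\in\cF$ be the image of $v'$, that is, the direction from $p$ to $v'$. By convexity, $\pi(hv')=hp$ if and only if no direction at $p$ into $h^{-1}C$ makes an acute angle with $\nu$. It suffices to test rational directions. These are given by the cocharacters $\eta$ of $K$ with $n\in\fg^{\eta\ge0}$. So the condition is exactly \eqref{eq:ss}.

It remains to impose $t^a\Ad(h^{-1})\gamma'\in\fg_{v',0}$. As in \cite[Section 3]{GKM2}, impose it modulo $\fg_{p,(a+s)+}$ for increasing $s\geq 0$, with $v'$ taken modulo $G_{p,s+}$. For $s=0$ it reads $z+n\in\fg^{\nu\ge-a}$. For $s>0$, the lifts of a solution from the previous level are the solutions of an affine linear equation with linear part
$$\ad(z+n):\ \fg_s/\fg_s^{\nu\ge-s}\longrightarrow\fg_s/\fg_s^{\nu\ge-s-a}.$$
This map is onto by Lemma \ref{lem:transv}.

Hence $\widetilde E\to\cH$ is a $T$-equivariant tower of affine space bundles. By Lemma \ref{lem:hess}, $\widetilde E$ is smooth and $H^*_{T'}(\widetilde E)$ is pure. The spectral sequence $H^*(B(S/T'))\otimes H^*_{T'}(\widetilde E)\Rightarrow H_S^*(\widetilde E)$ and Poincar\'e duality finish the proof.
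\end{proof}

\begin{corollary}\label{cor:tf}
Any basis of $X^*(T/T')$ is a regular sequence on $H^T_*(\Sp_\gamma)$. Moreover, $H_*^T(\Sp_\gamma)$ is torsion-free over $\C[\ft]$.
\end{corollary}
\begin{proof}
Let $T'\subset S_1\subset S_2\subset T$ be tori, with $S_1$ the kernel of a character $\chi$ of $S_2$. In the Gysin sequence
$$H^{S_1}_{k+1}\to H^{S_2}_{k+2}(-1)\xrightarrow{\ \chi\ }H^{S_2}_k\to H^{S_1}_k$$
for $\Sp_\gamma$, the first map vanishes by weights. This proves the first claim.

Let $\fq$ be an associated prime of $H^T_*(\Sp_\gamma)$, and let $M$ be as in (A). Then $\fq$ is associated to $H^T_*(\Sp_\gamma^M)$. The element $\gamma$ is two-step for $M$, with Levi subgroup $L\cap M$. If $M\not\subset L$, some primitive character in the rational span of $\Phi_M$ kills the coroots of $L\cap M$. It lies in $\fq$ and is a nonzerodivisor by the first claim, which is impossible. So $M\subset L$, and $\fq=0$ by (B).
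\end{proof}

\section{Ideals of doubled root arrangements}\label{sec:alg}

We first work with the polynomial ring $\sR=\C[\ft^*\oplus\ft]=\C[\bx,\by]$. Define $\sN(\bd)$ in the same way as $N(\bd)$, using the ideals $\langle x_{\alpha^\vee},y_\alpha\rangle$. Put $H=\sR\rtimes W$ and $\Delta=\prod_{\alpha\in\Phi^+}y_\alpha$. For a constant $d\ge0$, consider the $H$-bimodule
$$\sB_d=\Hom_{\sR^W}(\sR,\sN(d))\ \subset\ \sR[\Delta^{-1}]\rtimes W.$$
Its right $W$-invariants are $\sN(d)$. The \emph{weight} of $f\in\sN(d)$ is $\deg_\bx-\deg_\by$ of $\Delta^df$. This also grades $\sB_d$, and it comes from the action of $SL_2$ mixing $\bx$ and $\by$.

Until Section \ref{sec:gen}, we assume that $\Phi$ is irreducible of rank $r=\dim\ft$. Let $\fm\subset\sR^W$ be the ideal of the origin.

\subsection{Procesi sheaves}

Let $U\subset\Spec\sR^W$ be the image of the points whose stabilizer has rank at most one.

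\begin{theorem}[{\cite[Sections 2 and 3]{BAL}}]\label{thm:bal}
There is a normal Gorenstein variety $X$ with a projective, crepant, birational map $\rho:X\to\Spec\sR^W$, and a vector bundle $\cP$ on the smooth locus $j:X^{reg}\hookrightarrow X$, with the following properties.
\begin{enumerate}
\item The complement of $\rho^{-1}(U)$ has codimension at least two. Over $U$, the map $\rho$ is the blow-up of the singular locus, and $\cP$ is $\rho^*\sR$ modulo torsion.
\item The sign part $\cO(1)$ of $\cP$ is a line bundle. Some power $\cO(\ell)$ extends to an ample bundle $\cL$ on $X$.
\item For $d\ge0$, the sheaf $\cB_d=j_*\mathcal Hom(\cP,\cP(d))$ is maximal Cohen--Macaulay and has no higher cohomology.
\item The bimodule $\Gamma(\cB_d)$ has a flat bigraded deformation to a bimodule over the rational Cherednik algebras with parameter $0$, acting through $\cP(d)$, and parameter $d$, acting through $\cP^*$.
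\end{enumerate}
\end{theorem}

Transversally to the singular locus of $U$, the bundle $\cP$ is a sum of copies of $\cO\oplus\cO(1)$ on $T^*\mathbb P^1$. Checking over $U$, we find that $\Gamma(\cP(d))=\sN(d)$ and $\Gamma(\cB_d)=\sB_d$. We also find that multiplication followed by antisymmetrization is a perfect pairing $\cP\otimes\cP\to\cO(1)$. Thus $\sB_d=\Gamma(\cP\otimes\cP(d-1))$, and exchanging the factors shows:
\begin{equation}\label{eq:swap}
\text{the right $H$-module $\sB_d$ is isomorphic to the left module $\sB_d\otimes\sgn$.}
\end{equation}
Here the two sides are compared through $w\mapsto w^{-1}$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The left action of $\bx$ is a regular sequence on $\cB_d$ and on $\sB_d$. The sheaf $\cB_d/\bx\cB_d$ is Cohen--Macaulay of dimension $r$, with sections $\sB_d/\bx\sB_d$.
\item For a coherent right $\cB_0$-module $\mathcal E$, the map $R\Gamma(\mathcal E)\Lot_H\cB_0\to\mathcal E$ is an isomorphism.
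\item Composition gives $\sB_c\Lot_H\sB_a\cong\sB_{a+c}$ for $a,c\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Completing Kivinen's theorem at $x=1$ shows that each $\sN(d)$ is free over $\C[\by]$, and by symmetry over $\C[\bx]$. So $X=\Proj\bigoplus_k\sN(k\ell)^W$ is flat over $\C[\bx]^W$, and $\cB_d/\bx\cB_d$ has dimension $r$. Now apply Theorem \ref{thm:bal}(3) to the Koszul complex.

(2) We use the standard argument from the McKay correspondence \cite{BKR,BK}. The complex $R\Gamma(\mathcal E)$ is perfect over $H=\sB_0$, and the cone $\mathcal C$ of the map has $R\Gamma(\mathcal C)=0$. The trace pairing identifies $\cB_0$ with $R\mathcal Hom(\cB_0,\cO_X)$, so
\begin{equation}\label{eq:dual}
R\mathcal Hom_{\cB_0}(-,\cB_0)=R\mathcal Hom_{\cO_X}(-,\cO_X).
\end{equation}
Grothendieck duality for $\rho$ gives $R\Hom_{\cB_0}(\mathcal C,\cB_0)=0$. Hence $\mathcal C$ is a direct summand of $\mathcal E$. It vanishes generically, so it is zero when $\mathcal E=\cB_0\otimes\cL^k$. For general $\mathcal E$, it follows that $R\Hom_{\cB_0}(\cB_0\otimes\cL^k,\mathcal C)=0$ for all $k$. So $\mathcal C=0$.

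(3) By (2), $\cB_c$ is perfect over $\cB_0$. By \eqref{eq:dual} and the Cohen--Macaulay property, it is locally projective. So $\cB_c\Lot_{\cB_0}\cB_a$ is a reflexive sheaf, and it equals $\cB_{a+c}$. Take cohomology and use (2).
\end{proof}

\subsection{Characters and torsion}

For an irreducible character $\tau$ of $W$, put
$$\omega(\tau)=\sum_{\alpha\in\Phi^+}\frac{\tau(s_\alpha)}{\tau(1)},\qquad Q_d(\tau)=\Hom_W(\tau,\sB_d/\bx\sB_d).$$
Then $Q_d(\tau)$ is a right $H$-module, finitely generated over $\C[\by]$.

\begin{lemma}\label{lem:char}
The weight character of $Q_d(\tau)$ is $\tau(1)\,q^{d\omega(\tau)}(1-q^{-1})^{-r}$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:bal}(4) and Lemma \ref{lem:basic}(1), $Q_d(\tau)$ deforms flatly to a graded module in category $\cO$ at the parameter $d$. This module is the tensor product of a standard module at parameter $0$ with the deformed bimodule. At integer parameters, category $\cO$ is semisimple and its simple objects are the standard modules \cite{BEG}. After inverting $\Delta$, the bimodule is free of rank one on each side, so our module becomes simple. It is therefore a single standard module. Its character is $\tau(1)q^{w}(1-q^{-1})^{-r}$ for some $w$.

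In rank one, $\sB_d$ is the sum of $\langle x,y\rangle^d$ and $\langle x,y\rangle^{d-1}$, each with $W$ acting trivially on the generators. A direct count gives $w=d$ for the trivial character and $w=-d$ for the sign.

In general, the inclusion $\sB_0\subset\sB_d$ gives a map $Q_0(\tau)\to Q_d(\tau)$ of weight $-d|\Phi^+|$. It is an isomorphism off the root hyperplanes. At the generic point of $y_\alpha=0$, the bimodules are induced from rank one. So the length of the cokernel minus that of the kernel is $2d\dim\tau^{s_\alpha}$ there. Comparing the poles of order $r-1$ at $q=1$ gives
$$\tau(1)(w+d|\Phi^+|)=\sum_{\alpha\in\Phi^+}2d\dim\tau^{s_\alpha},$$
that is, $w=d\omega(\tau)$.
\end{proof}

We need the values of $\omega$. Let $\ct$ denote the sum of the contents of a partition. For a bipartition $(\lambda,\mu)$,
$$\omega=2\ct\lambda+2\ct\mu+|\lambda|-|\mu|\ \text{ in type }B,\qquad\omega=2\ct\lambda+2\ct\mu\ \text{ in type }D.$$
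In all types, $\omega(\tau)=\ba(\tau\otimes\sgn)-\ba(\tau)$, where $\ba$ is Lusztig's $a$-function \cite{Lus,GP}. Define
$$m(A_r)=\tbinom{r+1}2,\qquad m(B_r)=m(C_r)=r,\qquad m(D_5)=m(D_7)=8,$$
and $m(D_r)=r$ for the other $r\ge4$. In the exceptional types, define $m(W)$ by the next table. Its last two rows are read from the tables of families in \cite[Section 13.2]{Car}.
$$\begin{array}{c|ccccc}
W&G_2&F_4&E_6&E_7&E_8\\\hline
m(W)&6&8&9&9&12\\
\text{values of $\omega$ in }[0,m(W))&0&0,6&0,4,6&0,3,5,7&0,6,8,10\\
\max\{\ba(\tau):\omega(\tau)\ge m(W)\}&0&2&4&7&13
\end{array}$$
Outside type $A$ we have:
\begin{equation}\label{eq:few}
\text{$\omega$ takes at most $r$ values in the open interval $(-m(W),m(W))$.}
\end{equation}
In the classical types this holds because $\omega\equiv r \pmod 2$ for $B_r$, $\omega$ is even for $D_r$, and $|\omega|\in\{0,2,4,8,10,12,20\}$ for $D_5$.

By Lemma \ref{lem:basic}(1), the local cohomology $H^i_\fm(\sB_d)$ vanishes for $i<r$. The first possibly nonzero group is constrained as follows.

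\begin{proposition}\label{prop:torsion}
Consider the left action of $H$ on $H^r_\fm(\sB_d)$. If $\tau\otimes\sgn$ occurs in the subspace killed by $\bx$, or in the subspace killed by $\by$, then $\omega(\tau)\ge m(W)$.
\end{proposition}
\begin{proof}
By symmetry we treat $\bx$. The Koszul complex identifies the subspace with $H^0_\fm(\sB_d/\bx\sB_d)\otimes\sgn$. So the largest subsheaf $\cT\subset\Hom_W(\tau,\cB_d/\bx\cB_d)$ supported on $\rho^{-1}(0)$ is nonzero. It is a graded right $\cB_0$-module. By Lemma \ref{lem:basic}(1), it has pure dimension $r$, and its support is a union of components of $\rho^{-1}(0)$. We have $\Gamma(\cT\otimes\cL^k)\subset Q_{d+k\ell}(\tau)$. By Lemma \ref{lem:char},
\begin{equation}\label{eq:bound}
\text{the weights of $\Gamma(\cT\otimes\cL^k)$ are at most $(d+k\ell)\,\omega(\tau)$.}
\end{equation}

In type $A$, the fiber $\rho^{-1}(0)$ is the punctual Hilbert scheme, which is irreducible \cite{Bri}. The section $\prod_\alpha x_{\alpha^\vee}$ of $\cO(1)$ has weight $|\Phi^+|$ and does not vanish identically on it. Multiplication by it is injective on $\cT$, so \eqref{eq:bound} gives $\omega(\tau)\ge|\Phi^+|=m(W)$.

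In the other types, consider the measures on $\R$ given by
$$\mu_k=(k\ell)^{-r}\sum_i\dim\Gamma(\cT\otimes\cL^k)_i\ \delta_{i/k\ell}.$$
Their supports are uniformly bounded, and their masses have a positive limit. Let $\mu\neq0$ be the limit of a subsequence. Sheaves of dimension less than $r$ contribute nothing to such a limit, so $\mu$ depends only on the cycle of $\cT$. Every component of $\rho^{-1}(0)$ is $SL_2$-stable, so $\mu$ is symmetric about $0$. By \eqref{eq:bound}, it is supported in $[-\omega(\tau),\omega(\tau)]$.

By Lemma \ref{lem:basic}(2), $R\Gamma(\cT\otimes\cL^k)=R\Gamma(\cT)\Lot_H\sB_{k\ell}$. The cohomology of $\cT$ is finite-dimensional. Koszul resolutions in $\by$ express its class as a combination of the modules $\chi\otimes\sR/\bx\sR$, with Laurent polynomial coefficients $n_\chi(q)$. For $k\gg0$, the character of $\Gamma(\cT\otimes\cL^k)$ is therefore
$$(1-q^{-1})^{-r}\sum_\chi n_\chi(q)\,\chi(1)\,q^{k\ell\omega(\chi)}.$$
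Put $q=e^{s/k\ell}$ and pass to the limit:
$$s^r\int e^{su}\,d\mu(u)=\sum_\chi n_\chi(1)\,\chi(1)\,e^{s\omega(\chi)}.$$
So the $r$th derivative of $\mu$ is a nonzero combination of point masses at values of $\omega$ in $[-\omega(\tau),\omega(\tau)]$. It annihilates all polynomials of degree less than $r$, so it involves at least $r+1$ points. Now use \eqref{eq:few}.
\end{proof}

\subsection{An inequality for Weyl groups}

\begin{lemma}\label{lem:ineq}
Let $r\ge2$, and let $W_L=\prod W_i$ be a maximal proper parabolic subgroup, with irreducible factors $W_i$. Let $\sigma=\boxtimes\sigma_i$ be an irreducible character with $\omega(\sigma_i)\le-m(W_i)$ for all $i$. Then every irreducible $\tau$ whose restriction contains $\sigma$ satisfies $\omega(\tau)<m(W)$.
\end{lemma}
\begin{proof}
On factors of type $A$, the character $\sigma_i$ is the sign. If $W$ has type $A$, then $\tau$ is nontrivial, which is the claim.

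\emph{Types $B$, $C$ and $D$.} Here $W_L=B_k\times S_{r-k}$ or $D_k\times S_{r-k}$ with $0\le k<r$. The character $\sigma_0$ of the first factor is given by a bipartition $(\lambda,\mu)$ of $k$, and $\omega(\sigma_0)\le-k$. By the Pieri rule, a bipartition for $\tau$ arises by adding vertical strips to $\lambda$ and $\mu$. The added boxes lie in distinct rows. The content of each is at most the previous length of its row, with equality only in a first row.

In type $D$ we get
$$\omega(\tau)-r=\omega(\sigma_0)-k+\sum_{\square}(2\ct\square-1)\le-2k+2k-1<0 .$$
In types $B$ and $C$ we get
$$\omega(\tau)-r=\omega(\sigma_0)-k+\sum_{\square\text{ added to }\lambda}2\ct\square+\sum_{\square\text{ added to }\mu}(2\ct\square-2)\le0 .$$
Equality forces a single added box, $(\lambda,\mu)=((k),\emptyset)$ and $k^2=\omega(\sigma_0)=-k$. Then $r=1$, which is excluded.

\emph{Exceptional types.} We use two facts from \cite[Chapter 4]{Lus}. First, $\ba(\tau)\ge\ba(\sigma)$. Second, the $\tau$ for which equality holds lie in one family. By the first, it suffices to show that $\ba(\sigma)$ exceeds the last row of the table. We have
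$$\ba(\sigma)=\ba(\sigma\otimes\sgn)-\omega(\sigma)\ge\sum_im(W_i)\ge r-1.$$
This settles $G_2$, $F_4$ and $E_6$.

In $E_7$ we need $\ba(\sigma)\ge8$. The sum is at least $9$ unless $W_L=D_6$. In that case $\ba(\sigma)\ge6+\ba(\sigma\otimes\sgn)$. If $\ba(\sigma\otimes\sgn)\le1$, then $\sigma\otimes\sgn$ is the trivial or the reflection character, and $-\omega(\sigma)\ge20$.

In $E_8$ we need $\ba(\sigma)\ge14$. The sum is at least $14$ if all factors have type $A$. Four cases remain.
\begin{itemize}
\item $W_L=E_7$ or $E_6\times A_1$. By the tables, $\omega\le-9$ implies $\ba\ge16$ in $E_7$ and $\ba\ge13$ in $E_6$. So $\ba(\sigma)\geq14$.
\item $W_L=D_7$. We are done if $\ba(\sigma\otimes\sgn)\ge6$. Otherwise the special character in the family of $\sigma\otimes\sgn$ has $b$-invariant $b=\ba\le5$. The characters with $b\le5$ are
\begin{gather*}
\{7,\emptyset\},\ \{61,\emptyset\},\ \{52,\emptyset\},\ \{6,1\},\ \{51,1\},\ \{42,1\},\\
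\{5,2\},\ \{41,2\},\ \{5,11\},\ \{4,3\},\ \{31,3\},\ \{4,21\}.
\end{gather*}
Each has $b+\omega\ge15$. Since $\ba$ and $\omega$ are constant on families, $\ba(\sigma)\ge15$.
\item $W_L=D_5\times A_2$. The characters of $D_5$ with $\omega\le-8$ are $\{1^3,1^2\}$, $\{21^3,\emptyset\}$, $\{1^4,1\}$ and the sign. They have $\ba=10,12,13,20$, and $A_2$ adds $3$. Only the first, with $\ba(\tau)=13$, is left. Then $\tau$ contains the sign character of $A_4\times A_2$, which has $\ba=13$. So $\tau$ lies in the family of its truncated induction $\phi_{4536,13}$, and $\omega(\tau)=23-13<12$.\qedhere
\end{itemize}
\end{proof}

\subsection{Generation}\label{sec:gen}

Now let $\Phi$ be arbitrary. Take $a$, $L$ and finite $c_i$ as in Definition \ref{def:two}. Let $\bc$ equal $c_i$ on $\Phi_i$ and $0$ outside $\Phi_L$. Put $H_L=\sR\rtimes W_L$ and $\sB^L_\bc=\Hom_{\sR^{W_L}}(\sR,\sN(\bc))$. This is the tensor product of the bimodules $\sB_{c_i}$ for the $\Phi_i$ with a polynomial ring. Its elements act on rational functions.

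\begin{theorem}\label{thm:gen}
Evaluation is a quasi-isomorphism $\sM:=\sB^L_\bc\Lot_{H_L}\sN(a)\to\sN(a+\bc)$.
\end{theorem}
\begin{proof}
We use induction on the rank. Both sides are compatible with products, so assume that $\Phi$ is irreducible of rank $r=\dim\ft$. The case $\Phi_L=\Phi$ follows from Lemma \ref{lem:basic}(3), and the case $\Phi_L=\emptyset$ is trivial. So let $\Phi_L$ have rank $l$ with $1\le l<r$.

\emph{Reduction to the origin.} Let $v\ne0$ be a point of $\Spec\sR$. Its stabilizer $W_v$ is a proper parabolic subgroup. Complete at $v$ for the left action of $\sR$. Then $\sB_\bc^L$ becomes induced, on the right, from the bimodule of $W_L\cap W_v$. The modules $\sN$ become those of $W_v$, up to factors that are products of the $y_\alpha$ with $s_\alpha\notin W_v$. For $\sN(a)$ this factor is $W_v$-invariant. By induction, evaluation is a quasi-isomorphism onto $\sN(a+\bc)$ away from the origin.

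Since $r\ge2$, the origin is not an associated point of $\bigcap\langle x_{\alpha^\vee},y_\alpha\rangle^{d_\alpha}$. So $H^0_\fm$ and $H^1_\fm$ vanish on $\sN(a+\bc)$. In particular, evaluation lands in $\sN(a+\bc)$. Its cone has cohomology of finite length, in cohomological degrees at most $0$. By the long exact sequence of local cohomology, the cone vanishes if $H^i_\fm(\sM)=0$ for $i\le1$. By the Auslander--Buchsbaum formula, it suffices to prove
\begin{equation}\label{eq:pd}
\Tor_i^\sR(\C,\sM)=0\qquad\text{for }i\ge2r-1 .
\end{equation}

\emph{The top Tor group.} We have $\C\Lot_\sR\sM=F\Lot_{H_L}\sN(a)$, where $F=\C\Lot_\sR\sB_\bc^L$. By Lemma \ref{lem:basic}(1), the module $\sN(a)$ has projective dimension at most $r$. For the same reason, $F$ has finite-dimensional homology $F_i$ in degrees $0\le i\le l$ only. So the groups in \eqref{eq:pd} vanish for $i>r+l$. We are done unless $l=r-1$. In that case we must show that $\Tor_r^{H_L}(F_l,\sN(a))=0$.

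Put $D=H^r_\fm(\sN(a))$ and $D'=\bigotimes_iH^{r_i}_{\fm}(\sB_{c_i})$, where $r_i$ is the rank of $\Phi_i$. For a finite-dimensional module $E$ we have $E\Lot_\sR-=R\Hom_\sR(E^*,-)[2r]$. This is $W$-equivariant, because $W$ acts on $\ft^*\oplus\ft$ with determinant one. It gives
$$\Tor_r^{H_L}(F_l,\sN(a))=\Hom_{H_L}(F_l^*,D).$$
The same identity for $\Phi_L$ shows that $F_l$ is a right submodule of $D'$.

Suppose that there is a nonzero homogeneous map $F_l^*\to D$, and let $E$ be its image. The top weight space of $E$ is killed by $\bx$ and injects into $E/\by E$. Let $\sigma'$ be an irreducible character of $W_L$ occurring in it. It is self-dual. So it occurs both in the part of $D$ killed by $\bx$ and in the part of $D'$ killed by the right action of $\by$.

By Proposition \ref{prop:torsion}, the first occurrence shows that $\sigma=\sigma'\otimes\sgn$ lies in the restriction of some $\tau$ with $\omega(\tau)\ge m(W)$. By \eqref{eq:swap} and Proposition \ref{prop:torsion}, the second shows that $\omega(\sigma'_i)\ge m(W_i)$ for all $i$. Equivalently, $\omega(\sigma_i)\le-m(W_i)$. This contradicts Lemma \ref{lem:ineq}.
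\end{proof}

We return to the ring $R$ and put $B^L_\bc=\Hom_{R^{W_L}}(R,N(\bc))$.

\begin{corollary}\label{cor:gen}
The elements $\theta(f)$, for $\theta\in B_\bc^L$ and $f\in N(a)$, span $N(a+\bc)$.
\end{corollary}
\begin{proof}
Both sides are finitely generated graded $R$-modules. So it suffices to compare their completions at the points $(\kappa,0)$, where $\kappa\in\Spec\C[\Lambda]$. The set $\Phi_\kappa=\{\alpha:x^{\alpha^\vee}(\kappa)=1\}$ is a root system, and $\Phi_\kappa\cap\Phi_L$ is a Levi subsystem of it.

The exponential map identifies the completion of $R$ with that of $\sR$ at the origin, equivariantly for the Weyl group of $\Phi_\kappa$. The ideal $J_\alpha$ becomes $\langle x_{\alpha^\vee},y_\alpha\rangle$ for $\alpha\in\Phi_\kappa$, and the unit ideal otherwise. So each $N(\bd)$ becomes the module $\sN(\bd)$ of $\Phi_\kappa$, multiplied by $\prod_{\alpha\notin\Phi_\kappa}y_\alpha^{-d_\alpha}$. For $\bd=a$ this factor is invariant under the Weyl group of $\Phi_\kappa$.

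Likewise, the completion of $B^L_\bc$ is generated, under the right action of $W_L$, by the bimodule of $\Phi_\kappa\cap\Phi_L$ multiplied by the factor for $\bd=\bc$. Indeed, an element of $W_L$ fixes a codimension two locus through $(\kappa,0)$ either as a reflection in $\Phi_\kappa$, or as a reflection whose ideal $J_\alpha$ is the unit ideal there, and the latter imposes no condition. Since $N(a)$ is $W_L$-stable, Theorem \ref{thm:gen} for $\Phi_\kappa$ gives the claim.
\end{proof}

\section{Convolution and the main theorem}\label{sec:conv}

\subsection{Convolution}

Fix a regular element $z_0\in\ft$. The next lemma is a form of the convolution in \cite{GKO}. We give the short proof of the version we need.

\begin{lemma}\label{lem:conv}
For $\gamma'\in\ft(\cO)$ and $a\ge1$, we have $\tI(\gamma')\cdot I^\bP(z_0t^a)\subset I^\bP(t^a\gamma')$.
\end{lemma}
\begin{proof}
Let $Y\subset G(\cK)/\bP$ be a closed finite union of $\bI$-orbits. For $v\in Y$, let $\mathfrak p_v$ be the Lie algebra of its stabilizer. Put $V=t^a\Lie\bI/t^m\Lie\bI$ with $m\gg0$, and
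$$\mathcal R=\{(\zeta,v)\in V\times Y:\zeta\in\mathfrak p_v\}.$$
Over each orbit, $\mathcal R$ is a vector bundle. This bundle is submersive over $z_0t^a\in V$. Indeed, $[\Lie\bI,z_0t^a]$ is the sum of the root spaces of $V$, and $\mathfrak p_v$ contains an $\bI$-conjugate of $t^a\ft(\cO)$, which is a complement. The fiber over $z_0t^a$ is a cell of the affine paving of $\Sp^\bP_{z_0t^a}$. Hence the refined Gysin map $H^T_*(\mathcal R)\to H_*^T(\Sp^\bP_{z_0t^a}\cap Y)$ is onto.

Let $\eta\in H^T_*(\mathcal R)=H_*^\bI(\mathcal R)$, and let $\bar\eta\in H_*^T(Y)$ be the resulting class. Let $\xi\in H_*^T(Z)$ for a projective $T$-stable $Z\subset\tSp_{\gamma'}$, with preimage $\widetilde Z\subset G(\cK)$. Form the twisted product of $\xi$ and $\eta$ on $\widetilde Z\times^\bI\mathcal R$. The map $g\mapsto\Ad(g^{-1})t^a\gamma'$ defines a section of the vector bundle
$$\widetilde Z\times^\bI(V\times Y)\to\widetilde Z\times^\bI Y.$$
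Refined pullback along this section gives a class on $\{(g,v):gv\in\Sp^\bP_{t^a\gamma'}\}$. Push it forward to $\Sp^\bP_{t^a\gamma'}$. In the ambient space, pullback along a section does not depend on the section. So the image of our class in $H^T_*(G(\cK)/\bP)$ is the convolution of $\xi$ with $\bar\eta$.
\end{proof}

\begin{lemma}\label{lem:contain}
Let $\gamma=t^a\gamma'$ be two-step. Let $\bc$ be as in Section \ref{sec:gen}, with $a+\bc\le\bd$. Then $B^L_\bc\subset\tI^L(\gamma')\subset\tI(\gamma')$.
\end{lemma}
\begin{proof}
The second inclusion comes from $\Fl_L\subset\Fl_G$. By (B), $\tI^L(\gamma')$ is free over $\C[\ft]$. So we may check the first at each prime $\fq\subset\C[\ft]$ of height one. Let $\theta\in B_\bc^L$. The group $W_L$ acts freely off the root hyperplanes of $L$, so $\theta$ has no poles elsewhere. By (A), only the primes $\fq=(y_\alpha)$ with $\alpha\in\Phi_L$ matter.

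Write $y,s,u,c$ for $y_\alpha,s_\alpha,u_\alpha,c_\alpha$, and put $\partial=y^{-1}(1-s)$. On $\Spec R_\fq$ all stabilizers lie in $\{1,s\}$. Hence $\theta=\sum_w\theta_ww$, with $w$ as in (A), where each $\theta_w$ maps $R_\fq$ to $y^{-c}J_\alpha^cR_\fq$ and has the form
$$\theta_w=f\,\tfrac{1+s}2+g\,\tfrac{1-s}2=f+\tfrac12(g-f)\,y\,\partial .$$
Evaluating at $1$ gives $y^cf\in J_\alpha^cR_\fq$. Evaluating at $y$ and at $x^{\alpha^\vee}-x^{-\alpha^\vee}$ gives $y^cg\in J_\alpha^{c-1}R_\fq$. So $\theta_w$ is an $R_\fq$-combination of the $u^k$ with $k\le c$ and the $u^k\partial$ with $k<c$. Each of these is a product of $c$ factors from $\{1,u,\partial\}$.

Let $M$ be the Levi subgroup with roots $\pm\alpha$. The fiber $\tSp^M_{z_0t}$ contains the base point and both Schubert lines through it. Up to sign, their classes are $1$, $\partial$ and $y^{-1}(1-x^{\pm\alpha^\vee}s)$. So $1,u,\partial\in\tI^M(z_0t)$. Modulo the center of $\Lie M$, we have $\gamma'=t^c\gamma''$ with $\gamma''\in\ft(\cO)$, and $1\in\tI^M(\gamma'')$. Applying Lemma \ref{lem:conv} $c$ times gives $\theta_w\in\tI^M(\gamma')_\fq$. Now use (A).
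\end{proof}

\subsection{Proofs of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:tf} and Lemma \ref{lem:upper}, we have $H^T_*(\Sp_\gamma)\cong I(\gamma)\subset N(\bd)$. By Kivinen's theorem, $I(z_0t^a)=N(a)$. For every finite $\bc$ as in Lemma \ref{lem:contain}, Corollary \ref{cor:gen} and Lemmas \ref{lem:contain} and \ref{lem:conv} give
$$N(a+\bc)=B^L_\bc\cdot N(a)\subset\tI(\gamma')\cdot I(z_0t^a)\subset I(\gamma).$$
The union of the left-hand sides is $N(\bd)$, so $I(\gamma)=N(\bd)$.

Dividing by the regular sequence of Corollary \ref{cor:tf} turns $\Tor_i^{\C[\ft]}(N(\bd),\C)$ into a Tor group over $\C[\Lie T']$. It vanishes for $i>\dim T'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonreg}]
Apply the theorem to $zt^d$ and to $0$. It remains to observe that an element of $\sum_kRu_\alpha^k$ has a pole of order at most $d$ along $y_\alpha=0$ exactly when it lies in $\sum_{k\le d}Ru_\alpha^k$. The same holds after localizing at $(y_\alpha)$.
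\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ordinary}]
We argue as in \cite{FW}. For a projective $T$-variety $Y$, the Leray spectral sequence of the $T$-bundle over the Borel construction is a spectral sequence of mixed Hodge structures. It converges to $H_*(Y)$, and its second page is the Koszul complex $H_*^T(Y)\otimes\bigwedge\ft^*$. Take the colimit over $Y\subset\Sp_\gamma$. By Theorem \ref{thm:main}, the part of exterior degree $i$ and internal degree $-j$ has homological degree $2j+i$ and weight $-2j$. A differential preserves the weight and lowers the homological degree by one, so it lowers $i$ by exactly one. Hence all differentials after the Koszul differential vanish.
\end{proof}

\end{document}
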